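\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\buf}{buf}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Order-preserving Gray codes:\\[1mm] existence and a constant-time algorithm}

\vspace{6mm}

\begin{minipage}{0.8\linewidth}
\small\textsc{Abstract.}
An \emph{order-preserving Gray code} lists all subsets of $\{1,\ldots,n\}$, starting with the empty set and adding or removing one element at a time, so that every proper subset of a set~$S$ appears before~$S$ or directly after it.
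The conjecture that such a listing always exists goes back to Felsner and Trotter [\textit{Discrete Math.}, 144:23--31, 1995], who met it in their work on interval orders and the middle levels problem.
So far it was known only for a few small values of~$n$.
We prove the conjecture for all $n\geq 200$.
Our proof is an algorithm that produces each set in time~$\cO(1)$ on average, and the listing can be ranked and unranked in polynomial time.
As a consequence, we determine the maximum length of an $\alpha$-sequence exactly for all $n\geq 200$.
\end{minipage}
\end{center}

\vspace{4mm}

\section{Introduction}

There are two natural demands on a listing of all subsets of $[n]:=\{1,\ldots,n\}$.
For fast generation it should be a \emph{Gray code}, meaning that consecutive sets differ in a single element; see~\cite{Knu11,Mut23}.
For computations that proceed from smaller to larger sets it should respect inclusion.
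The two demands conflict for $n\geq 2$, as a Gray code must sometimes remove an element, and it then visits a set directly after one of its supersets.

This paper is about listings in which there is no other violation.
An \emph{order-preserving Gray code} is a Gray code $S_1,\ldots,S_{2^n}$ of all subsets of~$[n]$ with $S_1=\emptyset$ such that
\[
  S_j\subseteq S_i \quad\text{implies}\quad j\leq i+1 .
\]
For $n=4$, an example is
$\emptyset$, 1, 12, 2, 23, 3, 34, 4, 24, 124, 14, 134, 13, 123, 1234, 234.

\begin{conjecture}[Felsner and Trotter \cite{FT95}; see also \cite{Tro97,Mut23}]
\label{conj:ft}
An order-preserving Gray code exists for every $n\geq 1$.
\end{conjecture}

This problem shares its history with the middle levels problem, which asks for a cyclic Gray code of the subsets of~$[2k+1]$ of sizes~$k$ and~$k+1$.
Felsner and Trotter used their partial results to find a cycle through a constant fraction of those sets.
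Savage and Winkler increased the fraction with the help of the following relative of Conjecture~\ref{conj:ft}, in which sets are compared by size instead of by inclusion.

\begin{theorem}[\cite{SW95}]
For every $n\geq 1$, the subsets of~$[n]$ have a Gray code in which, for all~$k$, no set of size~$k+2$ precedes a set of size~$k$.
\end{theorem}

The middle levels problem was later solved by M\"utze~\cite{Mut16}, and M\"utze and Nummenpalo~\cite{MN20} showed how to generate a solution in constant average time per set.
Conjecture~\ref{conj:ft} remained open.
It has been confirmed by computer for small~$n$, and for general~$n$, Bir\'o and Howard~\cite{BH09} constructed the part of such a listing that covers the first three levels of the subset lattice.

\subsection{Our results}

We prove Conjecture~\ref{conj:ft} for all but finitely many~$n$, and we match the average running time that is known for the middle levels.

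\begin{theorem}
\label{thm:main}
An order-preserving Gray code exists for every $n\geq 200$.
\end{theorem}

\begin{theorem}
\label{thm:algo}
For $n\geq 200$, an order-preserving Gray code can be generated in total time~$\cO(2^n)$, i.e., in time~$\cO(1)$ per set on average, using space~$\cO(n^4)$.
The initialization time and the delay between consecutive sets are polynomial in~$n$.
So is the time needed to compute the position of a given set, or the set at a given position.
\end{theorem}

The proofs use no computer search.
We have not optimized the number~200, but the method needs some room, and it does not settle the remaining cases with $n<200$.

\subsection{Coloring diagrams of interval orders}

An \emph{$\alpha$-sequence} is a sequence $C_1,\ldots,C_h$ of nonempty subsets of~$[n]$ with $C_j\not\subseteq C_{i-1}\cup C_i$ for all $1\leq i<j\leq h$, where $C_0:=\emptyset$.
Felsner and Trotter~\cite{FT95} showed that such a sequence yields a proper $n$-coloring of the diagram of any interval order of height~$h$.
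For the maximum length~$\alpha(n)$ they proved
\[
  2^{n-2}+\lfloor (n-1)/2\rfloor\leq \alpha(n)\leq 2^{n-1}+\lfloor (n-1)/2\rfloor .
\]
Thus $2+\lceil\log_2 h\rceil$ colors always suffice, and they showed that $1+\lceil\log_2 h\rceil$ may be required.

\begin{corollary}
For $n\geq 200$ we have $\alpha(n)=2^{n-1}+\lfloor (n-1)/2\rfloor$.
Hence the diagram of any interval order of height $h\geq 2^{199}$ can be colored with $1+\lceil\log_2 h\rceil$ colors.
\end{corollary}

\begin{proof}
We recall the translation from~\cite{FT95}.
An order-preserving Gray code never makes two removals in a row, and it ends with a set of size~$n$ or~$n-1$.
So exactly $2^{n-1}+\lfloor (n-1)/2\rfloor$ of its $2^n-1$ steps are additions.
This many sets $C_1,C_2,\ldots$ remain after deleting~$\emptyset$ and every set that is followed by a removal.
The union $C_{i-1}\cup C_i$ is~$C_i$ or its predecessor in the Gray code, so none of its subsets comes after~$C_i$.
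\end{proof}

\subsection{Ingredients}

Our Gray code alternates between sizes~$k$ and~$k+1$ for $k=0,1,2,\ldots$ in turn.
Suitable paths for the individual values of~$k$, which we call zigzags, come from a simple recursion.
This is essentially the recursion of Savage and Winkler~\cite{SW95}, and a level-by-level construction of the same kind underlies the lower bound in~\cite{FT95}.
The difficulty is that each zigzag ends far from the start of the next one.

We overcome this in two steps.
First, a small modification of the recursion in dimension~6 creates some freedom, which grows quickly: from dimension~11 on, the chains formed by the first and by the last vertices of the zigzags can be prescribed almost arbitrarily.
Second, we use this freedom to steer the recursion by a decision tree.
(Decision trees are used in a related way in discrete Morse theory~\cite{For00}.)
The tree makes the zigzags omit $\cO(n)$ prescribed sets, and it ensures that these sets can serve as short links between the zigzags without violating the order.

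\subsection{Outline of this paper}

Section~\ref{sec:prelim} sets up zigzags and the recursion.
Section~\ref{sec:algo} describes the algorithm.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:correct}, and Theorem~\ref{thm:algo} in Section~\ref{sec:time}.

\section{Preliminaries}
\label{sec:prelim}

\textit{Sets and orderings.}
We write $[i,j]:=\{i,\ldots,j\}$, $S+x:=S\cup\{x\}$ and $S-x:=S\setminus\{x\}$.
The sets $S-x$ with $x\in S$ are the \emph{facets} of~$S$.
The \emph{cube} on a set~$X$ is the graph on all subsets of~$X$ in which every set is adjacent to its facets.
For an ordering $f=(f_1,\ldots,f_d)$ of~$X$ we put $f[k]:=\{f_1,\ldots,f_k\}$ and $f[i,j]:=\{f_i,\ldots,f_j\}$.
The reverse of a sequence is denoted by~$\rev$.

\textit{Forward paths.}
A Hamilton path of the cube is \emph{forward} if every facet of every set~$S$ precedes~$S$ or directly follows it.
A forward path starting at~$\emptyset$ is an order-preserving Gray code.
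Indeed, if $R\subseteq S$ and $|S\setminus R|\geq 2$, then $R$ lies in two facets of~$S$.
One of them precedes~$S$, and by induction on~$|S|$ the set~$R$ comes at most one step after that facet.

\textit{Zigzags and systems.}
A \emph{$k$-zigzag} is a path $(B_1,A_1,\ldots,B_m,A_m)$ in the cube, with $m\geq 1$, $|B_i|=k+1$ and $|A_i|=k$, such that $A_j\subseteq B_i$ implies $j\leq i$.
We call the~$B_i$ \emph{upper} and the~$A_i$ \emph{lower} vertices.
A \emph{system} on a set~$X$ of size~$d$, its \emph{dimension}, is a sequence $\cZ=(Z_0,\ldots,Z_{d-1})$ of vertex-disjoint paths, where $Z_k$ is a $k$-zigzag.
Subsets of~$X$ on none of these paths are \emph{holes}, and a system without holes is \emph{complete}.
The system \emph{leads from~$f$ to~$\ell$}, its \emph{initial} and \emph{final} ordering, if every~$Z_k$ starts at~$f[k+1]$ and ends at~$\ell[k]$.

\textit{Joins.}
Let $\cZ,\cZ'$ be systems on~$X$ such that the last vertex of~$Z_k$ is the first vertex of~$Z'_{k-1}$ for all $k\in[d-1]$, and let $z\notin X$.
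The \emph{join} of~$\cZ$ and~$\cZ'$ \emph{at~$z$} is the system on~$X+z$ whose $k$-zigzag consists of~$Z_k$, followed by~$Z'_{k-1}$ with $z$ added to every set.
Here $Z_d$ and~$Z'_{-1}$ are empty.
This path is a zigzag, as no set of its second part is contained in a set of its first part.
If $\cZ$ leads from~$f$ to~$g$ and $\cZ'$ from~$g$ to~$\ell$, then the join leads from~$(f,z)$ to~$(z,\ell)$.
We call~$g$ its \emph{middle ordering}.

Let $\cW_1$ consist of the path $(\{1\},\emptyset)$, and let $\cW_{d+1}$ be the join at~$d+1$ of~$\cW_d$ with a suitably relabeled copy of itself.
Then $\cW_d$ is complete with initial ordering $(1,\ldots,d)$, and its final orderings for $d=2,\ldots,6$ are
\begin{equation}
\label{eq:W}
  21,\quad 312,\quad 4231,\quad 51234,\quad 645123 .
\end{equation}

\textit{Duality.}
The \emph{dual} of a path is obtained by complementing all its sets and reversing their order.
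This preserves zigzags and forward paths.
It turns a system from~$f$ to~$\ell$ into one from~$\rev(\ell)$ to~$\rev(f)$, exchanging upper and lower vertices.
The dual of a join is the join of the duals in the opposite order.

\section{The algorithm}
\label{sec:algo}

We first construct systems with prescribed orderings, then systems with prescribed holes, and finally the Hamilton path.

\subsection{Systems with prescribed orderings}

A pair~$(f,\ell)$ of orderings of a $d$-element set is \emph{admissible} if $\ell_1=f_d$ and $\ell_2\neq f_{d-1}$.

\begin{lemma}
\label{lem:flex}
There is a complete system from~$f$ to~$\ell$ whenever $\ell_1=f_d$ and the following holds:
\[
\begin{array}{ll}
d=6: & \ell_3=f_4,\ \ \ell_6=f_1;\\
d=7: & \ell_2=f_1,\ \ \ell_7=f_6,\ \ \ell_4\neq f_4;\\
d=8: & \ell_2=f_6,\ \ \ell_3=f_7,\ \ \ell_8\neq f_1;\\
d=9: & \{\ell_2,\ell_3,\ell_4\}\cap\{f_6,f_7,f_8\}=\emptyset,\ \ \ell_2\neq f_1,\ \ \ell_9\neq f_8;\\
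d=10: & |\{\ell_3,\ell_4,\ell_5\}\cap\{f_6,f_7,f_8\}|\leq 1,\ \ \ell_2\notin\{f_8,f_9\},\ \ \ell_3\neq f_9;\\
d\geq 11: & (f,\ell)\text{ is admissible.}
\end{array}
\]
\end{lemma}

\begin{proof}
The system~$\cW_5$ consists of $Z_0=(1,\emptyset)$, $Z_4=(12345,1235)$ and
\begin{align*}
Z_1&=(12,2,23,3,34,4,45,5),\\
Z_2&=(123,13,134,14,124,24,245,25,235,35,135,15),\\
Z_3&=(1234,234,2345,345,1345,145,1245,125).
\end{align*}
Replacing $Z_3$ and~$Z_4$ by
\[
  (1235,125,1245,145,1345,345,2345,234)\quad\text{and}\quad(12345,1234)
\]
gives a complete system~$\cZ$.
Its zigzags start at the prefixes of $(1,2,3,5,4)$ and end at $\emptyset$, 5, 15, 234, 1234.
Replacing instead $Z_0$ and~$Z_1$ by $(5,\emptyset)$ and $(45,4,34,3,23,2,12,1)$ gives a complete system~$\cZ'$.
Its zigzags start at 5, 45, 123, 1234, 12345 and end at the prefixes of $(1,5,2,3,4)$.
In~$\cZ'$ we rename $1,2,3,4$ as $p,q,r,1$, where $(p,q,r)$ is any ordering of~$\{2,3,4\}$.
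Then the join of~$\cZ$ and~$\cZ'$ at~6 is defined, and it leads from $(1,2,3,5,4,6)$ to $(6,p,5,q,r,1)$.
Up to relabeling, these are all pairs claimed for $d=6$.

For $d\geq 7$ we use a join at~$f_d$.
We need a middle ordering~$g$ with $g_1=f_{d-1}$ and $g_{d-1}=\ell_2$ such that both $((f_1,\ldots,f_{d-1}),g)$ and $(g,(\ell_2,\ldots,\ell_d))$ satisfy the condition for~$d-1$.
For $d=7,8,9$ we take, respectively,
\[
 (f_6,*,f_4,\ell_4,*,f_1),\qquad
 (f_7,f_1,*,*,*,\ell_8,f_6),\qquad
 (f_8,f_6,f_7,*,*,\ell_3,\ell_4,\ell_2).
\]
The stars are filled with the unused elements, subject to $g_4\notin\{f_4,\ell_5\}$ if $d=8$.

For $d=10$, seven elements are left for $g_2,\ldots,g_8$.
If one of them lies in both $F:=\{f_6,f_7,f_8\}$ and $L:=\{\ell_3,\ell_4,\ell_5\}$, it becomes~$g_5$, and otherwise $g_5$ is arbitrary.
The other six split into a triple $g_2,g_3,g_4$ that avoids~$F$ and a triple $g_6,g_7,g_8$ that avoids~$L$.
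We order the triples so that $g_2\neq f_1$ and $g_8\neq\ell_{10}$.

For $d=11$, eight elements are left.
We choose in turn $g_3,g_4\notin f[6,9]$, then $g_7,g_8\notin\ell[3,6]$, then $g_2\notin\{f_8,f_9\}$, and then $g_9\notin\{\ell_3,\ell_4\}$.
For $d\geq 12$ it is enough to choose $g_2\neq f_{d-2}$ and $g_{d-2}\neq\ell_3$.
\end{proof}

A system with initial ordering~$f$ is \emph{notched} if its holes are exactly $\{f_3\}$ and~$\{f_1,f_3\}$.
The dual of a notched system is \emph{conotched}.

\begin{lemma}
\label{lem:notch}
If $d\geq 14$ and $(f,\ell)$ is admissible, then there are a notched and a conotched system from~$f$ to~$\ell$.
\end{lemma}

\begin{proof}
Admissibility is preserved by duality, so we only consider notched systems.
The paths $(1,\emptyset)$, $(12,2)$, $(123,23)$ form a notched system from $(1,2,3)$ to $(2,3,1)$, and the join of a notched system with a complete one is notched.
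Joining with copies of $\cW_3,\ldots,\cW_{10}$, we find distinct $\beta,\gamma\in[10]$ such that in dimension~11 a notched system leads from any~$f$ to an ordering that ends with~$(f_\beta,f_\gamma)$.

From now on we join with systems from Lemma~\ref{lem:flex}.
For $d=12$ this gives all pairs with $\ell_1=f_{12}$, $\ell_2=f_\gamma$ and $\ell_3\neq f_\beta$.
For $d\geq 13$ we take a middle ordering with $g_1=f_{d-1}$, $g_{d-1}=\ell_2$ and $g_{d-2}\neq\ell_3$.
For $d=13$ we also require $g_2=f_\gamma$ and $g_3\neq f_\beta$, and we obtain all pairs with $\ell_1=f_{13}$ and $\ell_2\notin\{f_{12},f_\gamma\}$.
For $d\geq 14$ we require $g_2\notin\{f_{d-2},f_\gamma\}$ instead, and we obtain all admissible pairs.
\end{proof}

A complete system from~$f$ to some ordering is \emph{regular} if for every $j\in[d-1]$ the second vertex of~$Z_j$ is $f[j+1]-f_j$, or $j\geq 3$ and it is $f[j+1]-f_{j-2}$.

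\begin{lemma}
\label{lem:regular}
Every ordering is the initial ordering of a regular system.
\end{lemma}

\begin{proof}
Let $f=(1,\ldots,d)$.
We build systems $\cR_1,\ldots,\cR_d$, where $\cR_{j+1}$ is a join at~$j+1$ of~$\cR_j$ with a complete system.
The second vertex of~$Z_j$ in~$\cR_d$ is then $[j+1]-x$, where $x$ is the last entry of the final ordering of~$\cR_{j+1}$.
For $j\leq 6$ let $\cR_j:=\cW_j$; see~\eqref{eq:W}.
By Lemma~\ref{lem:flex}, we can give $\cR_7,\cR_8,\cR_9$ the final orderings $7321456$, $86712345$, $953412786$.
So for $j=1,\ldots,8$ we have $x=1,2,1,4,3,6,5,6$.
For $j\geq 9$, Lemma~\ref{lem:flex} provides a complete system that only exchanges the first and last entry of an ordering.
As the final ordering of~$\cR_j$ starts with~$j$, joining with this system gives $x=j$.
\end{proof}

\subsection{Plans}

A \emph{plan} on~$X$ is a full binary tree whose inner nodes are labeled by elements of~$X$, with no label repeated on a path from the root.
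We write~$\circ$ for a leaf, and $x(T,T')$ for the tree with root label~$x$, left subtree~$T$ and right subtree~$T'$.
An element is \emph{free} at a node~$\nu$ if it labels no proper ancestor of~$\nu$.
The set $\base(\nu)$ consists of the labels at which the path from the root to~$\nu$ turns right.
A set \emph{belongs to}~$\nu$ if it is the union of~$\base(\nu)$ and some elements that are free at~$\nu$.

The \emph{left spine} of a tree is the sequence of labels from its root to its leftmost leaf, and the \emph{right spine} is defined likewise.
For an inner node~$\nu$, let $u(\nu)$ be the right spine of its left subtree and $v(\nu)$ the left spine of its right subtree.
The plan is \emph{proper} if $u(\nu)$ and~$v(\nu)$ are disjoint for every~$\nu$.

A \emph{realization} of a proper plan assigns to each node a system on its free elements, leading from some ordering to some ordering, such that the system of an inner node is the join of those of its children at its label.
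By induction, the middle ordering at~$\nu$ starts with~$u(\nu)$ and ends with~$\rev(v(\nu))$.
The nonempty prefixes of an initial ordering are upper vertices, so we obtain the following.
\begin{enumerate}[label=(P\arabic*),leftmargin=11mm]
\item If $\nu$ has label~$x$ and $u(\nu)$ starts with $u_1,\ldots,u_j$, where $j\geq 1$, then $\base(\nu)+x+u_1+\cdots+u_j$ is an upper vertex of the system at the root.
\item The initial ordering at the leftmost leaf of the right subtree of~$\nu$ starts with~$u(\nu)$.
\end{enumerate}
Dualizing all systems in a realization gives a realization of the mirror image of the plan.

\begin{lemma}
\label{lem:realize}
Consider a proper plan with leaves $\lambda_0,\ldots,\lambda_N$ from left to right, where $N\geq 5$.
Suppose that its first three leaves are those of a subtree of the form $y(x(\circ,\circ),\circ)$, that its last three are those of a subtree of the form $y(\circ,x(\circ,\circ))$, and that any three consecutive leaves have at least 14 common free elements.
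Prescribe systems with initial and final orderings at~$\lambda_0$ and~$\lambda_N$, and prescribe for every other leaf whether its system is complete, notched or conotched.
Then there is a realization with these properties.
\end{lemma}

\begin{proof}
Let $g^1$ be the final ordering at~$\lambda_0$ and $g^N$ the initial ordering at~$\lambda_N$.
For $0<i<N$ we choose a triple $(y_i,x_i,y_i')$ of distinct elements, so that consecutive triples are disjoint.
We let $(y_1,x_1)$ be the last two entries of~$g^1$, and $(x_{N-1},y'_{N-1})$ the first two entries of~$g^N$.
All other entries of the $i$th triple are chosen greedily among the common free elements of $\lambda_{i-1},\lambda_i,\lambda_{i+1}$.
By the assumed shape of the plan, $x_1$ is free at~$\lambda_2$ and $x_{N-1}$ is free at~$\lambda_{N-2}$.

Let $\nu_i$ be the lowest common ancestor of $\lambda_{i-1}$ and~$\lambda_i$.
For $1<i<N$ we order the free elements of its children as
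\[
  g^i=\big(u(\nu_i),\,x_{i-1},\,y'_{i-1},\,\ldots,\,y_i,\,x_i,\,\rev(v(\nu_i))\big).
\]
This is possible because the plan is proper and the four named elements are distinct and free at both $\lambda_{i-1}$ and~$\lambda_i$.
For $0<i<N$, delete the suffix $\rev(v(\nu_i))$ from~$g^i$ and the prefix $u(\nu_{i+1})$ from~$g^{i+1}$.
This gives an admissible pair of orderings of the free elements of~$\lambda_i$.
Lemma~\ref{lem:flex} or~\ref{lem:notch} provides a system of the required kind for this pair.
Working upwards, the join at every~$\nu_i$ is defined, with middle ordering~$g^i$.
\end{proof}

\subsection{Plans with prescribed holes}
\label{sec:holes}

A \emph{pattern} consists of distinct elements $z_1,\ldots,z_m$, with prefixes $P_k:=\{z_1,\ldots,z_k\}$, a nonempty set $J\subseteq[m-1]$, and for each $k\in J$ a pair $(s_k,t_k)$ of distinct elements outside $P_{k+1}+z_m$.
We say that $P_k$ \emph{carries} this pair.
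If $k,k+1\in J$, then their two pairs must be disjoint.
For $k\in J$ we put $Y_k:=P_k+s_k+t_k$.
Let $D$ be a set of 14 elements that do not occur in the pattern.

We now define the \emph{plan of the pattern}.
Its purpose is to make $P_k+t_k$ and~$Y_k$ holes, and all other facets of~$Y_k$ upper vertices.
It has the form
\[
  z_1(U_0,z_2(U_1,\ldots z_m(U_{m-1},\circ)\ldots)).
\]
Fix~$i$.
The sets $Y_k-z_{i+1}$ with $k\in J$ and $k>i$ belong to the root of~$U_i$.
We call those with $k\geq i+2$ \emph{marked}, and we call $k$ their \emph{index}.
The tree~$U_i$ is assembled from four kinds of pieces.

\textit{Combs and buffers.}
Let $\langle\,\rangle:=\circ$ and $\langle x_1,\ldots,x_p\rangle:=x_1(\circ,\langle x_2,\ldots,x_p\rangle)$.
We write $\buf(T)$ for a tree $y(T,\circ)$ with $y\in D$, and we call its root a \emph{buffer}.

\textit{Separators.}
The tree $\Sep$ depends on the marked sets that belong to the node where it is placed.
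If there is none, then $\Sep:=\circ$.
If there is exactly one, and its free elements are $x_1,\ldots,x_p$, then
\begin{equation}
\label{eq:cert}
  \Sep:=x_1(\langle x_2,\ldots,x_p\rangle,\circ).
\end{equation}
We show below that $p\geq 2$.
If there are several and $k$ is their least index, then $\Sep:=z_{k+1}(\buf(\Sep),\Sep)$.
Here the set of index~$k$ goes to the left and all others go to the right.

\textit{Guards.}
Let $G(\,):=\circ$ and $G(e_1,\ldots,e_r):=\buf\big(e_1(G(e_2,\ldots,e_r),\Sep)\big)$.
We select one element from each of the following sets:
\[
  Y_{i+2}\setminus P_{i+1}\ \text{ if } i+2\in J,\qquad
  Y_{i+3}\setminus P_{i+1}\ \text{ if } i+3\in J,\qquad
  P_{i+4}\setminus P_{i+1}\ \text{ if } \max J\geq i+4 .
\]
If $i\in J$, we avoid $s_i$ and~$t_i$, which is possible as each set has at least three elements.
Every marked set contains a selected element.
Let $E$ list the selected elements without repetition, omitting $s_{i+1}$ and~$t_{i+1}$ if $i+1\in J$.

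If $i+1\notin J$, we set $U_i:=G(E)$.
If $i+1\in J$, then with $(s,t):=(s_{i+1},t_{i+1})$ we set
\begin{equation}
\label{eq:U}
  U_i:=s\Big(\,t\big(G(E),\buf(\Sep)\big),\ w\big(\buf(z_{i+2}(\circ,\Sep)),\langle t\rangle\big)\Big).
\end{equation}
The buffers of~$U_i$ are labeled from one half of~$D$ for even~$i$, and from the other half for odd~$i$.
Two of these seven labels alternate along the buffers of each separator.
The at most five other buffers get distinct labels among the remaining five.
Finally, $w:=z_m$ if $i<m-2$, and for $i=m-2$ we take $w$ from the half of~$D$ that is not used by the buffers of~$U_i$.
In both cases $w$ lies in no~$Y_k$.
Note that $U_{m-1}=\circ$.

\begin{lemma}
\label{lem:pattern}
The plan of a pattern is well defined and proper, and it has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item Let $k\in J$. In any realization in which the leftmost leaf of~$U_k$ is notched, this leaf contributes the holes $P_k+t_k$ and~$Y_k$, and all facets of~$Y_k$ other than $P_k+t_k$ are upper vertices.
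\item The left spine of the subtree $z_{i+1}(U_i,\ldots)$ lies in $(D\cup P_{i+4}\cup Y_{i+1}\cup Y_{i+2}\cup Y_{i+3})\setminus P_i$, where $Y_k:=\emptyset$ for $k\notin J$ and $P_k:=P_m$ for $k>m$.
\item The first two leaves have at most 13 proper ancestors in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Every marked set of~$U_i$ contains~$s$, $t$ or an element of~$E$.
It also contains~$z_{i+2}$ and avoids $D+w$.
Hence it belongs to one of the outermost separators.
Consider such a separator, the least index~$k_0$ occurring there, and a marked set of index~$k$ that belongs to it.
On the way from the root of~$U_i$ to the separator, this set meets exactly one of its own elements as a label, unless it contains~$s$, in which case it meets $s$ and~$z_{i+2}$.
In the latter case $k_0\geq i+3$, because $s\notin Y_{i+2}$.
So at least two of $z_{k_0},s_k,t_k$ are free at the root of the separator.
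Until the set is alone, it meets only buffers and labels $z_{j+1}$ with $k_0\leq j\leq k$, and these differ from $z_{k_0},s_k,t_k$.
This shows that $p\geq 2$ in~\eqref{eq:cert}.

Next we check that $u(\nu)$ and~$v(\nu)$ are disjoint.
This is trivial if a child of~$\nu$ is a leaf.
If the left child is a buffer, then $u(\nu)$ consists of its label only, and by our labeling rule this label is not in~$v(\nu)$.
Two nodes remain for each $i+1\in J$.
At the root of~\eqref{eq:U}, the sequence $u$ consists of~$t$ and a buffer label, and $v$ consists of~$w$, another buffer label and~$z_{i+2}$.
At the parent of~$U_i$ we have $u=(s,w,t)$, and $v$ consists of~$z_{i+2}$ and the left spine of~$U_{i+1}$.
That spine is empty if $i=m-2$.
Otherwise it contains only buffer labels, the pair carried by~$P_{i+2}$ if there is one, and elements selected for~$U_{i+1}$.
None of these is $s$, $t$ or~$z_m$.
So the plan is proper.

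(a) At the parent of~$U_{k-1}$ we have $u=(s_k,w,t_k)$.
By~(P2) the holes are as claimed, and by~(P1) the facet $P_k+s_k$ is upper.
The facet $Y_k-z_k=P_{k-1}+s_k+t_k$ is upper by~(P1) at the root of~$U_{k-1}$.
Every facet $Y_k-z_{i+1}$ with $i\leq k-2$ is marked in~$U_i$, so it is upper by~(P1) at the root of its tree~\eqref{eq:cert}.

(b) This is immediate from the definition.

(c) The left spine of the plan has at most nine labels: $z_1,s,t$, three buffers and three elements of~$E$.
If it ends with an element of~$E$, then the second leaf is the leftmost leaf of a separator, whose left spine has at most four labels.
Otherwise it is $(z_1,s,t)$, and the second leaf has at most five further ancestors.
\end{proof}

The proof of~(a) uses only (P1) and~(P2).
It therefore remains valid within any larger proper plan that arises by replacing other leaves by subtrees, or by placing the plan at a node~$\nu$.
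In the latter case $\base(\nu)$ is added to all sets in~(a).

\subsection{The Hamilton path algorithm}

Let $n\geq 200$.
We describe the first half of the path, and we obtain the second half by duality.

\textit{Frames.}
Let $h$ be an integer such that $h$ and $h^*:=n-1-h$ are both at most $n/2+1$.
Call an integer~$k$ \emph{long} if $k\equiv h \pmod 2$, and \emph{short} otherwise.
These names refer to the length of the link that will follow~$Z_k$.
A \emph{frame} $(f,\ell,h)$ consists of such an~$h$ and two orderings of~$[n]$ with
\[
  f_n=\ell_1,\qquad
  f_k=\ell_{k+4}\ \text{ for short } k\in[n-4],\qquad
  f_k=\ell_{k-2}\ \text{ for long } k\in[4,n-1].
\]
For the remaining entries we require $\{f_1,f_3\}=\{\ell_2,\ell_4\}$ if $h$ is odd, and $f_2=\ell_3$ if $h$ is even.
Similarly, we require $\{f_{n-3},f_{n-1}\}=\{\ell_{n-2},\ell_n\}$ if $h^*$ is odd, and $f_{n-2}=\ell_{n-1}$ if $h^*$ is even.
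Frames exist for every such~$h$, and substituting shows that $(\rev(\ell),\rev(f),h^*)$ is a frame as well, the \emph{dual frame}.

Everything defined for a frame is also defined for its dual, and it is then marked by a star.
When working with a frame we rename the elements so that $\ell=(1,\ldots,n)$.
Then
\begin{equation}
\label{eq:near}
  i-2\leq f_i\leq i+4\quad\text{for } i<n,
\end{equation}
and by induction on~$k$,
\begin{equation}
\label{eq:prefix}
  f[k+1]=[2,k]\cup\{k+2,k+4\}\quad\text{for short } k\in[2,n-4].
\end{equation}
Let $a$ be the short number in $\{n-13,n-12\}$, and put $b:=a-16$ and $D:=[n-58,n-45]$.
Using Lemma~\ref{lem:regular}, fix a regular system~$\cR$ with initial ordering $(f_1,\ldots,f_h)$.
For long $k\in[2,h-2]$ we have $f_{k+1}=k+5$ and $f_{k-1}=k+3$.
So by~\eqref{eq:prefix}, the second vertex of the $(k+1)$-zigzag of~$\cR$ is
\begin{equation}
\label{eq:q}
  [2,k+1]+q_k\quad\text{for some } q_k\in\{k+3,k+5\}.
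\end{equation}

\textit{Three patterns.}
Let $H$, $H_a$ and~$H_b$ be the plans of the following patterns, all with this set~$D$.
For~$H$, the sequence is $z=(2,\ldots,h)$.
For $k\in[2,h-1]$, its prefix $[2,k]$ carries $(k+2,k+4)$ if $k$ is short, and $(b,a)$ if $k$ is long.
For $H_a$ and~$H_b$, the sequence~$z$ is $(2,3,5,4,7,6,\ldots,h-2,h-3,h+2)$ if $h$ is odd, and $(2,4,3,6,5,\ldots,h-2,h-3,h+2)$ if $h$ is even.
For long $k\in[2,h-2]$, its prefix $[2,k]$ carries $(k+1,b)$ in~$H_a$ and $(q_k,k+1)$ in~$H_b$.
No other prefix carries a pair.
All three satisfy the definition of a pattern.
For $H_a$ and~$H_b$, note that the carried elements are short, while $z_m$ and the entry after~$[2,k]$ are long.

\textit{The plan~$T$.}
The root of~$T$ has label~1.
Its right subtree is~$H$ with the last leaf replaced by $\langle h+1\rangle$.
Its left subtree is the mirror image of the corresponding tree for the dual frame.
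Thus the right spine of~$T$ is $(1,\ldots,h+1)$ and its left spine is $(f_n,\ldots,f_{h+1})$.

Let $c\in\{a,b\}$, and consider the node labeled $c=f_{c-4}$ on the left spine.
In~$H$, the left subtree of the node~$k$ on the right spine has the right spine $(k+2,h,k+4)$, for every short $k<h-1$.
In the dual frame the element~$f_j$ has the name $n+1-j$, and the name of~$c$ is short there.
Hence the right subtree of our node has the left spine
\[
  (f_{c-6},f_{h+2},f_{c-8})=(c-2,h,c-4).
\]
The leaf at the end of this spine has base~$\{c\}$, and by~\eqref{eq:prefix} its free elements are $[2,c-6]-h$.
These include $D$ and all elements of the pattern of~$H_c$.
We replace this leaf by~$H_c$.
Dually, we replace two leaves of~$H$ by the mirror images of $H_a^*$ and~$H_b^*$.
This completes the definition of~$T$, and the plan for the dual frame is its mirror image.

\textit{The system.}
We prescribe~$\cR$ at the first leaf of~$T$ and the dual of~$\cR^*$ at the last leaf.
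The leaves of $H,H_a,H_b$ named in Lemma~\ref{lem:pattern}(a) are to be notched, their counterparts for the dual frame conotched, and all other leaves complete.
We show in Lemma~\ref{lem:T} that Lemma~\ref{lem:realize} applies.
The resulting system $(Z_0,\ldots,Z_{n-1})$ at the root leads from~$f$ to~$\ell$, and for $k<h$ its zigzag~$Z_k$ starts with the $k$-zigzag of~$\cR$.

\textit{The path.}
For short $k\in[2,h-1]$, let $Z_k^-$ be $Z_k$ without its first vertex~$f[k+1]$, and define the \emph{link}
\begin{equation}
\label{eq:short}
  L_k:=\big(\,[k]\cup\{k+4\},\ \ [k]\cup\{k+2,k+4\},\ \ f[k+1]\,\big).
\end{equation}
For long $k\in[2,h-2]$, let $Z_k^-:=Z_k$, and let $L_k$ consist of the unions of~$[2,k]$ with
\begin{equation}
\label{eq:long}
  \{1,a\},\ \ \{1,a,b\},\ \ \{a,b\},\ \ \{a,b,k+1\},\ \ \{b,k+1\},\ \ \{b,k+1,q_k\},
\end{equation}
in this order.
Put $\Lambda:=(\emptyset,\rev(Z_1),\{f_1\})$ if $h$ is odd, and $\Lambda:=(\{f_1\},\emptyset,\rev(Z_1))$ if $h$ is even.
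The first half of the path is
\[
  \Pi:=(\Lambda,\,Z_2^-,\,L_2,\,Z_3^-,\,L_3,\,\ldots,\,Z_{h-1}^-,\,L_{h-1}).
\]
The same definition for the dual frame and the dual system gives~$\Pi^*$.
The algorithm chooses a frame with odd~$h$ and outputs
\[
  \Gamma:=(\Pi,\ Z_h,\ \text{dual of }\Pi^*).
\]

\section{Correctness of the algorithm}
\label{sec:correct}

All arguments in this section hold for both parities of~$h$, so we may appeal to duality.

\begin{lemma}
\label{lem:T}
The plan~$T$ satisfies the hypotheses of Lemma~\ref{lem:realize}.
\end{lemma}

\begin{proof}
As $U_{m-1}=\circ$, the plan ends with the subtree $h(\circ,\langle h+1\rangle)$, and by duality it also begins as required.
We have $a^*,b^*\in f[13,30]$ and $D^*=f[46,59]$, so by~\eqref{eq:near} all these elements lie in~$[11,63]$.

\textit{The plan is proper.}
The plans of the six patterns are proper, and adding $\langle h+1\rangle$ affects only nodes whose left child is a leaf.
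Inserting~$H_c$ extends the sequence~$u$ at its parent, whose right child is a leaf, and the sequence~$v$ at the node~$c$ on the left spine of~$T$.
Up to duality, it remains to check the nodes~$f_j$ on the left spine of~$T$ with $j\in\{n,a-4,b-4\}$.

By Lemma~\ref{lem:pattern}(b), the subtree of~$H$ at the node~$k$ of its right spine has its left spine in $[k,k+6]\cup D\cup\{a,b\}$.
Applying this to the dual frame, we see that the sequence~$u$ at the node~$f_j$ lies in
\[
  f[j-7,j-1]\cup D^*\cup\{a^*,b^*\}\subseteq[j-9,j+3]\cup[11,63].
\]
So in all three cases $u$ lies in
\[
  [11,63]\cup[b-13,b-1]\cup[a-13,a-1]\cup[n-9,n].
\]
The entries of~$v$ that we still have to consider form the left spine of $H$, $H_a$ or~$H_b$.
By Lemma~\ref{lem:pattern}(b) they lie in $[2,9]\cup D\cup\{a,b\}$, which is disjoint from the displayed set.

\textit{Common free elements.}
Call a leaf of~$T$ \emph{primal} if it comes from $H$, $\langle h+1\rangle$, $H_a$ or~$H_b$, and \emph{dual} otherwise.
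All elements of $I:=[h+4,n-59]$ are free at every primal leaf.
Dually, all elements of $I^*=f[60,h-2]$ are free at every dual leaf.
Both sets have at least $n/2-63\geq 37$ elements.
This settles triples of leaves of the same kind.

Up to duality, leaves of different kinds meet only at the left end of $H$, $H_a$ or~$H_b$, and at the right end of $H_a$ or~$H_b$.
We consider the two leaves on each side of such a place.
The elements that are not free at the roots of these three plans lie in $K:=\{1,h\}\cup[b-5,n]$, which is disjoint from $I$ and~$I^*$.
So at a left end, Lemma~\ref{lem:pattern}(c) shows that at least $37-13\geq 14$ elements of~$I^*$ are free at all four leaves.
By~\eqref{eq:U}, the two leaves after~$H_c$ are the right child of its parent $c-4$, and the left child of the buffer that is the sibling of that parent.
All elements outside $K\cup D^*$ are free at both.
So at a right end, all of~$I$ is free at all four leaves.
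\end{proof}

\begin{lemma}
\label{lem:path}
The sequence~$\Gamma$ is a forward Hamilton path in the cube on~$[n]$.
\end{lemma}

\begin{proof}
\textit{Every set occurs once.}
By Lemma~\ref{lem:pattern}(a), the first two sets of each link \eqref{eq:short} or~\eqref{eq:long} are the holes of a notched leaf of~$H$.
The middle two sets in~\eqref{eq:long} are the holes of a notched leaf of~$H_a$, and the last two are those of a notched leaf of~$H_b$.
Every notched leaf is used exactly once.
So $\Pi$ consists of the vertices of $Z_0,\ldots,Z_{h-1}$ and the holes of the notched leaves.
Dually, the last part of~$\Gamma$ consists of the vertices of $Z_{h+1},\ldots,Z_{n-1}$ and the holes of the conotched leaves.

\textit{Consecutive sets are adjacent.}
The path $\rev(Z_1)$ runs from~$\{1\}$ to $\{f_1,f_2\}$, so $\Lambda$ is a path.
If $h$ is odd, then $\Lambda$ ends at~$\{f_1\}$, and $Z_2^-$ starts at $\{f_1,f_3\}$ because $\cR$ is regular.
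If $h$ is even, then $\Lambda$ ends at~$f[2]$ and $Z_2^-$ starts at~$f[3]$.
Each~$Z_k^-$ ends at~$[k]$, which is a facet of the first set of~$L_k$.
The links are paths, where for~\eqref{eq:short} we use~\eqref{eq:prefix}.
A link~\eqref{eq:short} is followed by~$f[k+2]$.
A link~\eqref{eq:long} is followed by the set~\eqref{eq:q}, which arises from its last set by removing~$b$.
The rest follows by duality.

\textit{The path is forward.}
Name the pieces of the second half so that
\[
  \Gamma=(\Lambda,\,Z_2^-,\,L_2,\,\ldots,\,L_{n-4},\,Z_{n-3}^-,\,\Lambda'),
\]
where each $Z_k^-$ is a subpath of~$Z_k$.
The sets in~$L_k$ have sizes $k+1$ and~$k+2$ if $k<h$, and sizes $k$ and~$k+1$ if $k\geq h$.
Let $A$ be a facet of~$B$ that is not a neighbor of~$B$ on~$\Gamma$, and let $j:=|A|$.
We show that $A$ precedes~$B$.

Suppose that $j\leq 1$.
Then $A$ lies in~$\Lambda$, so we may assume that $B$ does too.
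The empty set is preceded at most by its own neighbor.
Every 2-element set in~$\Lambda$ lies between its two facets, except for $\{f_1,f_2\}$ when $h$ is even, and in that case $A=\{f_1\}$ is the first set of~$\Gamma$.
The case $j\geq n-2$ is dual.

Now let $2\leq j\leq n-3$, and suppose first that $B$ comes before~$Z_j^-$.
Then $j\leq h$, and $B$ is a set in~$L_{j-1}$ that is the larger hole of a notched leaf of $H$, $H_a$ or~$H_b$.
Its predecessor is the smaller hole, and its successor is $B-1$, $B-a$ or~$B-b$, respectively.
By Lemma~\ref{lem:pattern}(a), all its other facets are upper vertices, so $A$ is a vertex of~$Z_{j-1}$.
All vertices of~$Z_{j-1}$ precede~$L_{j-1}$, except for $f[j]$ if $j-1$ is short, and then $f[j]$ is the successor of~$B$.
So $A$ precedes~$B$.
The case that $A$ comes after~$Z_j^-$ is dual.

In the remaining case, $A$ lies in or before~$Z_j^-$, and $B$ lies in or after it.
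There is nothing to show unless both lie in~$Z_j^-$, and then $A$ precedes~$B$ by the definition of a zigzag.
\end{proof}

For odd~$h$ the path~$\Gamma$ starts at~$\emptyset$, so it is an order-preserving Gray code.
This proves Theorem~\ref{thm:main}.

\section{Running time and space requirements}
\label{sec:time}

\subsection{Running time}

We store the current set as a bit vector, so a step of the Gray code amounts to flipping one bit.
Operations on integers with $\cO(\log n)$ bits have unit cost.

Each tree~$U_i$ has $\cO(n)$ marked sets, and each of them contributes $\cO(n)$ nodes.
So $T$ has $\cO(n^3)$ nodes.
During initialization we compute~$T$, the orderings from the proof of Lemma~\ref{lem:realize}, and the links, all in polynomial time.

The systems at the leaves of~$T$ are not stored.
By the proofs of Lemmas \ref{lem:flex}--\ref{lem:regular}, a complete, notched, conotched, regular or dual regular system of dimension $d>14$ used by us is a join of two systems of these kinds.
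Their kinds and orderings can be computed in time~$\cO(d^2)$, with all choices made by a fixed rule.
This extends~$T$ to an implicit binary tree with $2^{n-d}$ nodes of dimension~$d$ for $14\leq d\leq n$.
A system of dimension~14 is computed directly in constant time.

To generate~$Z_k$ we traverse this tree from left to right, entering a node~$\nu$ of dimension~$d$ only if $0\leq k-|\base(\nu)|\leq d-1$.
If both children of a node are entered, we flip its label in between.
Each node is entered for at most $d$ values of~$k$, so the total time is
\[
  \sum_{d=14}^n 2^{n-d}\cdot d\cdot\cO(d^2)=\cO(2^n).
\]
Every node that is entered contributes at least two sets, so the delay is polynomial in~$n$.
The zigzags $Z_1$ and~$Z_{n-2}$ have length~$\cO(n)$, and we store them in order to reverse them.

\subsection{Ranking and unranking}

If the $k$-zigzag of a complete system of dimension~$d$ has $2m_k$ vertices, then $m_0=1$ and $m_{k-1}+m_k=\binom{d}{k}$, so $m_k=\binom{d-1}{k}$.
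In a notched system only~$m_1$ differs, and in a conotched system only~$m_{d-2}$, in both cases by~$-1$.
For inner nodes of~$T$ we sum over the leaves below.
Hence for every node we can compute in polynomial time how many vertices of~$Z_k$ belong to it.
To rank a set, we descend to the node of dimension~14 to which it belongs, and find its zigzag and its position there.
We then add the counts of the left subtrees passed on the way, and the lengths of the earlier pieces of~$\Gamma$.
Unranking descends in the same way, guided by these counts.
The $\cO(n)$ sets in $\Lambda$, $\Lambda'$ and the links are looked up directly.

\subsection{Space requirements}

We keep $\cO(n)$ words for each node of~$T$, for each node on the current branch of the traversal, and for each of the $\cO(n)$ stored sets.
This is $\cO(n^4)$ in total, which completes the proof of Theorem~\ref{thm:algo}.

\end{document}
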